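\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\K}{{\cal K}}
\newcommand{\G}{{\cal G}}
\newcommand{\F}{{\cal F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sd}{\slashed{\partial}}
\newcommand{\sx}{\slashed{\xi}}
\numberwithin{equation}{section}

\title{\bf Non-linear Exotic Duals of Type II Double Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the exotic dual of the Ramond-Ramond sector of type II double field theory with fully dynamical NS fields, extending the known dualization in a constant background. The Ramond-Ramond potential is eliminated in favour of a tensor-spinor of $O(D,D)$. The dual action is local, has two derivatives, and is invariant under generalized diffeomorphisms. It involves a constant reference metric, which drops out of the physical field equations, and we show that a reference structure is unavoidable in master actions of this type. Locally the dual theory reproduces all bosonic type II solutions, with the Romans mass appearing as an integration constant. By iteration we obtain, in closed form, non-linear actions and gauge transformations for an infinite tower of higher duals.
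\end{abstract}

\tableofcontents

\section{Introduction}

Besides the branes that couple to ordinary $p$-forms, string theory contains exotic branes \cite{dBS}, whose gauge potentials are tensors of mixed Young symmetry. Many of these potentials are `exotic' or `higher' duals of the usual supergravity fields: they arise when one dualizes the full gradient of a potential instead of its curl, and repeating this operation produces an infinite tower \cite{Hull,RW,BCP,BSW,CKS}. In double field theory (DFT) \cite{Siegel,HZ,HHZ} they combine into multiplets of $O(D,D)$. The linearized NS sector was dualized in \cite{BHPR}. Bergshoeff, Hohm and Riccioni \cite{BHR} then dualized the Ramond-Ramond (RR) spinor into a tensor-spinor $E_{MN}{}^\alpha$, for a fixed and constant generalized metric. They also proposed a second dualization, leading to a field $G_{MN,PQ}{}^\alpha$, but did not carry it out.

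All of these dualizations concern free fields. At the non-linear level there are parent actions in which the original field is kept next to its dual and a St\"uckelberg field. Such an action was given for the dual graviton in \cite{BH}, and for the first higher dual of the eleven-dimensional 3-form in $E_{11}$ exceptional field theory \cite{BKS}. Recently, Bossard, Boulanger and O'Connor \cite{BBO} derived parent actions for the entire eleven-dimensional tower. They work at the linearized level, and remark that the St\"uckelberg fields allow in principle a non-linear completion. Within DFT, brane couplings to $E_{MN}{}^\alpha$ have been written in the linearized theory \cite{BKMR}, and actions for non-geometric fluxes under simplifying assumptions \cite{LRS}. We know of no action in which gravity is dynamical and the original potential has been eliminated in favour of its exotic dual.

In this paper we construct such actions for the RR sector, for $E_{MN}{}^\alpha$, for $G_{MN,PQ}{}^\alpha$ and for every further step of the tower. No isometries are assumed, and the NS fields are treated exactly. We use two ingredients. First, the total derivative that makes the dualization possible is built from a constant reference metric rather than the physical one. Second, generalized diffeomorphisms are written in the form found by Hohm and Kwak \cite{HK}, in which the RR potential enters only through its field strength. A flat reference metric, together with diffeomorphisms that act through field strengths, is familiar from Sen's action for type IIB supergravity \cite{Sen,Hull23,MZ}, from which we borrow this idea.

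We proceed as follows. In sec.~2 we explain the mechanism for a Maxwell field. In sec.~3 we collect what we need from type II DFT. In sec.~4 we derive the dual action and prove that it reproduces the type II field equations, and in sec.~5 we establish its gauge invariance. The higher duals are constructed in sec.~6. In sec.~7 we show that the self-duality constraint can be obtained from a dual action as well. Sec.~8 contains a summary and some open problems.

\section{Exotic dualization in curved space}

The exotic dualization of Maxwell theory \cite{BSW} starts by adding the total derivative $\partial_mA_n\partial^nA^m-(\partial^m A_m)^2$ to the Lagrangian, which turns it into a non-degenerate quadratic form in $\partial_mA_n$. The covariant version of this term equals $-R^{mn}A_mA_n$ up to a total derivative. Compensating for it would introduce the undifferentiated potential, which then could not be eliminated.

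We therefore do not covariantize this term. Let $\bar g_{mn}$ be a constant metric, used to raise indices in this section, and let $g_{mn}$ be the physical metric. For a constant $s\neq0$ we take
\be\label{toy}
{\cal L}=-\tfrac14J^{mn}F_{mn}+\tfrac s2\big(P_{m,n}P^{n,m}-(P^m{}_{,m})^2\big)-P_{m,n}\G^{m,n}\;,
\ee
where
\be
F_{mn}=2P_{[m,n]}\;,\qquad J^{mn}=\sqrt{g}\,g^{mk}g^{nl}F_{kl}\;,\qquad \G^{m,n}=\partial_kE^{km,n}\;,
\ee
and $E^{km,n}=E^{[km],n}$. Varying $E$ gives $P_{m,n}=\partial_mA_n$, and we recover Maxwell theory in the metric $g$. Alternatively, the symmetric and antisymmetric parts of $P$ can be eliminated separately, with the result
\be\label{toydual}
{\cal L}_{\rm dual}=\tfrac14\,\G^{[m,n]}({\cal M}^{-1})_{mn,kl}\,\G^{[k,l]}
-\frac1{2s}\Big(\G^{(m,n)}\G_{(m,n)}-\frac{(\G^m{}_{,m})^2}{D-1}\Big)\;.
\ee
Here ${\cal M}^{mn,kl}=\sqrt g\,g^{m[k}g^{l]n}+\frac s2\,\bar g^{m[k}\bar g^{l]n}$ is assumed to be invertible. For $g=\bar g$ and $s=-1$ this is the flat-space theory of \cite{BSW}.

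Although $\bar g$ is inert, diffeomorphism invariance survives. Let $g_{mn}$ transform with the Lie derivative, and set
\be\label{toydiff}
\delta P_{m,n}=\partial_mX_n\;,\qquad
\delta E^{km,n}=s\big(\bar g^{nk}X^m-\bar g^{nm}X^k\big)-3\,\xi^{[k}J^{mn]}\;,\qquad X_n\equiv\xi^kF_{kn}\;.
\ee
Then $\delta F_{mn}={\cal L}_\xi F_{mn}-3\xi^k\partial_{[k}F_{mn]}$. Up to total derivatives, the first term of (\ref{toy}) varies into $3\xi^{[k}J^{mn]}\partial_kP_{m,n}$, and the second into $sP_{m,n}\partial_k(\bar g^{nk}X^m-\bar g^{nm}X^k)$. Both are cancelled by $\delta E$, while the variation of $P$ in the third term is a total derivative. Since (\ref{toydiff}) does not contain $A_m$, it becomes a local symmetry of (\ref{toydual}) when $P$ is eliminated.

\section{Ramond-Ramond fields in type II double field theory}

We follow \cite{HKZ,HK}, apart from normalizations. We work in $D=10$ but display $D$ in the formulas. Indices $M,N=1,\dots,2D$ are raised with $\eta^{MN}$, and
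\be
\{\Gamma^M,\Gamma^N\}=2\eta^{MN}\;,\qquad \sd\equiv\Gamma^M\partial_M\;,\qquad \sx\equiv\Gamma^M\xi_M\;.
\ee
All fields and parameters obey the strong constraint, so that $\sd^2=0$. The NS fields are the dilaton $d$ and the spin representative $\K$ of the generalized metric ${\cal H}^M{}_N$. The latter preserves chirality and satisfies
\be\label{Krel}
\K^2=1\;,\qquad \K\,\Gamma^M={\cal H}^M{}_N\,\Gamma^N\K\;.
\ee
The pairing $\la u,v\ra\equiv\bar uv$ of real commuting spinors is non-degenerate on each chirality, and in $D=10$ it obeys
\be\label{pairing}
\la u,v\ra=-\la v,u\ra\;,\qquad \la\Gamma^Mu,v\ra=\la u,\Gamma^Mv\ra\;,\qquad \la u,\K v\ra=\la v,\K u\ra\;.
\ee

The RR potentials form a Majorana-Weyl spinor $\chi$ with field strength $F=\sd\chi$. Writing $\Phi=(\K,d)$, the bosonic pseudo-action is
\be\label{S}
S[F,\Phi]=S_{\rm NS}[\Phi]+\tfrac12\int\la F,\K F\ra\;,
\ee
and it is supplemented by the constraint $(1+\K)F=0$. We define $J$ by $\delta S=\int\la\delta F,J\ra$ at fixed $\Phi$, so that $J=\K F$ for (\ref{S}). Unless we use this explicit form, our arguments hold for any local functional $S[F,\Phi]$, with $\Phi$ denoting all fields other than $\chi$. The Bianchi identity and the field equations are
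\be\label{typeII}
\sd F=0\;,\qquad \sd J=0\;,\qquad \frac{\delta S}{\delta\Phi}=0\;.
\ee

Generalized diffeomorphisms act on a spinor by
\be\label{Cartan}
{\cal L}_\xi=\xi^M\partial_M+\tfrac12\partial_M\xi_N\Gamma^M\Gamma^N=\tfrac12\{\sd,\sx\}\;,
\ee
and on $\K$ by $\delta\K=[{\cal L}_\xi,\K]$. The second form in (\ref{Cartan}) follows from the Clifford algebra and underlies the reformulation in \cite{HK}. By (\ref{pairing}), the pairing of two spinors transforms into a total derivative. Hence (\ref{S}) is invariant under $\delta F={\cal L}_\xi F$, $\delta\Phi={\cal L}_\xi\Phi$ for an \emph{arbitrary} spinor $F$, closed or not. We assume the same of any more general $S$.

All statements about solutions will be local. After an $O(D,D)$ rotation the strong constraint is solved by $\partial_M=(0,\partial_m)$, and we work on a ball in the coordinates $x^m$. Spinors are then sums of forms and $\sd$ is proportional to the exterior derivative. The general solution of $\sd F=0$ is
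\be\label{Romans}
F=\sd\chi+m|0\ra\;,
\ee
where $|0\ra$ is the unit 0-form and the constant $m$ is present only in type IIA. With the self-duality constraint, eqs.~(\ref{typeII}) are those of type IIA supergravity with Romans mass proportional to $m$, or of type IIB supergravity \cite{HKZ,HK}.

We shall use three versions of the Poincar\'e lemma, valid with any spectator indices.
\begin{itemize}
\item[(i)] If $\partial_{[M}P_{N]}=0$, then $P_M=(\tilde P^m,P_m)$ has $P_m=\partial_mu$ and constant $\tilde P^m$. This follows from the components $\partial_{[m}P_{n]}=0$ and $\partial_m\tilde P^n=0$.
\item[(ii)] If $\partial_MR^M=0$, then $R^N=\partial_ME^{MN}$ with antisymmetric $E^{MN}$. For $R^n$ this is the usual lemma, and $R_n=\partial_mE^m{}_n$ is solved by an integration.
\item[(iii)] If $E^{MN}$ is antisymmetric and $\partial_ME^{MN}=0$, then $E^{MN}=\partial_K\Sigma^{KMN}$ with totally antisymmetric $\Sigma$. For $E^{mn}$ and $E^m{}_n$ this is the usual lemma, and $E_{mn}=\partial_k\Sigma^k{}_{mn}$ is solved by an integration.
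\end{itemize}

\section{First-order action and exotic dual}

Let us call a tensor \emph{of type U} if it has the form $Y^{MN}=Y^{[MN]}+\eta^{MN}\hat Y$. Any such tensor obeys $\partial_M\partial_NY^{MN}=0$. We replace $\partial_M\chi$ by an independent vector-spinor $P_M$ and consider the master action
\be\label{master}
I=S[\slashed P,\Phi]+\int\Big(\tfrac12\la P_M,\Omega^{MN}P_N\ra-\la P_M,\G^M\ra\Big)\;,\qquad \G^N\equiv\partial_ME^{MN}\;,
\ee
where $\slashed P=\Gamma^MP_M$. The tensor-spinor $E^{MN}=E^{[MN]}+\eta^{MN}\hat E$ is of type U and has the chirality of $\chi$. The spinor $\hat E$, which is absent in \cite{BHR}, will turn out to be pure gauge, and it has an analogue in the NS sector \cite{BHPR,BKMR}. Finally, $\Omega^{MN}$ is a constant, chirality-preserving matrix of type U that satisfies
\be\label{sym}
\la u,\Omega^{MN}v\ra=\la v,\Omega^{NM}u\ra\;.
\ee
With $F=\slashed P$, the field equations of $E$, $P$ and $\Phi$ are
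\be\label{eom}
\partial_{[M}P_{N]}=0=\partial^MP_M\;,\qquad\G^M=\Omega^{MN}P_N+\Gamma^MJ\;,\qquad\frac{\delta S}{\delta\Phi}=0\;.
\ee

We claim that, for any such $\Omega$, the map $(P,E,\Phi)\mapsto(F,\Phi)$ takes the solutions of (\ref{eom}) \emph{onto} the solutions of (\ref{typeII}). The first equations in (\ref{eom}) imply $\sd F=0$ and $\Omega^{MN}\partial_MP_N=0$. The divergence of the second then gives $\sd J=0$, so (\ref{typeII}) holds. Conversely, take a solution of (\ref{typeII}) and a point $x_0$. By (\ref{Romans}) we can write $F-F(x_0)=\sd\chi$, and we set
\be
P_M=\partial_M\chi+\frac1{2D}\Gamma_MF(x_0)\;.
\ee
This satisfies $\slashed P=F$ and the first equations in (\ref{eom}). Moreover, $\Omega^{MN}P_N+\Gamma^MJ$ is conserved, so by (ii) it equals $\G^M$ for some $E$. This proves the claim. In particular, the Romans mass is included. It resides in the integration constants $\tilde P^m$ of (i), and no field depends on a dual coordinate.

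Before choosing $\Omega$, let us show that for (\ref{S}) the form (\ref{master}) is forced. Consider any master Lagrangian $\frac12\la P_M,A^{MN}P_N\ra-\la P_M,\G^M\ra$, where $A$ obeys (\ref{sym}) and is a smooth function of the undifferentiated NS fields. We demand that the integrability condition of its $P$ equation be the RR field equation, in the sense that
\be
\partial_M\big(A^{MN}P_N\big)=\sd\big(\K\slashed P\big)
\ee
for all NS fields and all curl-free $P$, on every solution of the strong constraint. Put $\Omega^{MN}=A^{MN}-\Gamma^M\K\Gamma^N$. Take $P$ constant and let the NS fields be arbitrary functions of $y=k_MX^M$, with $k$ null. This gives $k_M\,{\rm d}\Omega^{MN}/{\rm d}y=0$. Since null vectors span the doubled space, $\Omega$ is independent of the NS fields on each connected component of field space. Next, $P_M=k_Mu(y)$ gives $k_Mk_N\Omega^{MN}=0$ for all null $k$, so $\Omega$ is of type U.

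If $A$ were built covariantly from the NS fields alone, this constant $\Omega$ would be an invariant tensor. The endomorphisms of a chiral spinor contain the singlet and the adjoint exactly once, so $\Omega^{MN}=c_1\Gamma^{MN}+c_2\eta^{MN}$. By (\ref{pairing}) both terms satisfy (\ref{sym}) with the wrong sign, and hence $\Omega=0$. But then $A$ annihilates every $\Gamma$-traceless $P$, and $P$ cannot be eliminated. Within this class of master actions, a constant reference structure is therefore necessary.

We take this structure to be a constant generalized metric ${\cal H}_0$, with spin representative $\K_0$. It rotates under the global duality group in the same way as $\K$, but it is inert under gauge transformations. We split $M=(a,\bar a)$ according to the eigenvalues $+1$ and $-1$ of ${\cal H}_0$, each of multiplicity $D$. Then $\eta$ is block diagonal, and $\K_0$ commutes with $\Gamma^a$ and anticommutes with $\Gamma^{\bar a}$. For $t\neq0$ and $\epsilon=\pm1$ we define
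\be\label{Omega}
\Omega^{ab}=t\,\Gamma^{ab}\K_0\;,\qquad\Omega^{\bar a\bar b}=\epsilon t\,\Gamma^{\bar a\bar b}\K_0\;,\qquad\Omega^{a\bar b}=\Omega^{\bar ab}=0\;.
\ee
Covariantly, $\Omega^{MN}=t\,\Gamma^{[M}\K_0\Gamma^{N]}$ for $\epsilon=-1$, and $\Omega^{MN}=\frac t2\{\Gamma^{MN},\K_0\}$ for $\epsilon=+1$. Eq.~(\ref{sym}) follows from (\ref{pairing}). Using $\Gamma^{ab}\Gamma_{bc}=(D-2)\Gamma^a{}_c+(D-1)\delta^a_c$, the inverse is
\be\label{inverse}
\Omega^{-1}_{ab}=\frac1t\,R_{ab}\K_0\;,\qquad\Omega^{-1}_{\bar a\bar b}=\frac\epsilon t\,R_{\bar a\bar b}\K_0\;,\qquad
R_{ab}\equiv\frac{\Gamma_{ab}-(D-2)\eta_{ab}}{D-1}\;,
\ee
and likewise for $R_{\bar a\bar b}$. Since $\Gamma^aR_{ab}=\Gamma_b/(D-1)$, we find
\be\label{f}
f\equiv\Gamma^M\Omega^{-1}_{MN}\G^N=\frac{\Gamma_a\K_0\G^a+\epsilon\,\Gamma_{\bar a}\K_0\G^{\bar a}}{t(D-1)}\;,
\ee
as well as
\be\label{kappa}
\Gamma^M\Omega^{-1}_{MN}\Gamma^N=\kappa\,\K_0\;,\qquad\kappa\equiv\frac{(1-\epsilon)D}{t(D-1)}\;.
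\ee

We can now eliminate $P$. Its field equation, and the contraction of that equation with $\Gamma^M$, read
\be\label{Psol}
P_M=\Omega^{-1}_{MN}\big(\G^N-\Gamma^NJ\big)\;,\qquad F=f-\kappa\,\K_0J\;.
\ee
For $J=\K F$ the second equation gives $F=(1+\kappa\K_0\K)^{-1}f$, and the first then determines $P$. The $P$-dependent part of the Lagrangian takes the value $-\frac12\la P_M,\G^M\ra$ on this solution. By (\ref{sym}) we have $\la\Omega^{-1}_{MN}\Gamma^N\K F,\G^M\ra=\la f,\K F\ra$, and $\K F=(\K+\kappa\K_0)^{-1}f$. The dual action is therefore
\be\label{dual}
\boxed{\;S_{\rm dual}[E,\Phi]=S_{\rm NS}[\Phi]+\tfrac12\int\Big(\la f,(\K+\kappa\K_0)^{-1}f\ra+\la\G^M,\Omega^{-1}_{MN}\G^N\ra\Big)\;}
\ee
and the self-duality constraint is $(1+\K)F=0$, with $F$ expressed through $f$. Since $P$ is an auxiliary field, the solutions of (\ref{dual}) are in one-to-one correspondence with those of (\ref{master}). They thus give exactly the solutions of (\ref{typeII}), whatever the values of $\K_0$, $t$ and $\epsilon$.

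The two signs of $\epsilon$ have different advantages. The choice $\epsilon=-1$ is the direct continuation of \cite{BHR}. For $\K=\K_0$ and $t=-2$ the quadratic form in (\ref{master}) is $\frac12\la P_N,\Gamma^M\K\Gamma^NP_M\ra$, which is theirs after a rescaling of $P$ by two. For general $\K$ the dual action exists wherever $\K+\kappa\K_0$ is invertible. Any given smooth background on a compact region is covered by taking $|t|$ so large that $|\kappa|\,\|\K_0\K\|<1$.

For $\epsilon=+1$ we have $\kappa=0$, and there is no restriction on the background at all. With $t=1/(D-1)$ the RR part of the Lagrangian is
\be\label{poly}
{\cal L}=\tfrac12\la F,\K F\ra+\tfrac14\la\G^M,\{\Gamma_{MN},\K_0\}\G^N\ra-\tfrac{D-2}2\la\G^M,\K_0\G_M\ra\;,\qquad F=\Gamma_M\K_0\G^M\;,
\ee
which is linear in $\K$. In this case we can even dualize an arbitrary $S[F,\Phi]$. Indeed, (\ref{Psol}) gives $F=f$ regardless of $J$, so $P$ is a local function of $\G$ and $\Phi$. Writing $P=\Omega^{-1}\G-p$ with $p_M=\Omega^{-1}_{MN}\Gamma^NJ$, the last two terms of (\ref{master}) become $\frac12\la\G,\Omega^{-1}\G\ra+\frac12\la p,\Omega p\ra$. Since $\la p,\Omega p\ra=\la\slashed p,J\ra=0$, we obtain
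\be\label{general}
S_{\rm dual}=S[f,\Phi]+\tfrac12\int\la\G^M,\Omega^{-1}_{MN}\G^N\ra\;.
\ee
The only property used here is $\Gamma^M\Omega^{-1}_{MN}\Gamma^N=0$.

Let us finally compare with sec.~2 by going to components. We take $\epsilon=-1$, build $\K_0$ from $\bar g_{mn}$ with vanishing 2-form, and set the integration constants $\tilde P^m$ to zero. The equation of $\tilde P^m$ then merely determines the divergence of the mixed components $E^m{}_n$. What remains is a master action for $P_m$ and $E^{mn}$, and the Hodge dual of the latter contains the mixed-symmetry potentials with eight antisymmetric indices.

Let $\psi^m$ and $\iota^m$ denote exterior and interior multiplication, with indices raised by $\bar g$. Up to a factor, $\Omega^{mn}$ acts on form-valued $P_n$ as
\be
(\psi^m\iota^n-\psi^n\iota^m)P_n=\psi^m\iota^nP_n+\iota^m\psi^nP_n-P^m\;.
\ee
For a $p$-form this operator has eigenvalues $p$, $D-p$ and $-1$ on the antisymmetric, trace and hook parts of $P_m$, so it is invertible for $0<p<D$. For the RR 1-form, with vanishing Kalb-Ramond field, one obtains (\ref{toy}) with $s=t/2$, up to normalizations. For $\epsilon=+1$, by contrast, $\Omega^{mn}$ annihilates the hook part, and the components $E^m{}_n$ must be kept in the dual action.

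\section{Gauge symmetries}

The field strength $\G^M$, and hence the action, is invariant under
\be\label{Sigma}
\delta_\Sigma E^{MN}=\partial_K\Sigma^{KMN}+\partial^M\Sigma^N-\partial^N\Sigma^M+\eta^{MN}\partial_K\Sigma^K\;.
\ee
The parameter $\Sigma^K$ can be used to set $\hat E=0$. By (iii), any $E$ with $\G^M=0$ is then pure gauge. We now show that the dual action is also invariant under RR gauge transformations and generalized diffeomorphisms,
\be\label{diffeo}
\delta_\lambda E^{MN}=\Omega^{NM}\sd\lambda\;,\qquad
\boxed{\;\delta_\xi E^{MN}=\tfrac12\,\Omega^{NM}\sx F+\tfrac12\,\Gamma^N\Gamma^M\sx J\;,\qquad\delta_\xi\Phi={\cal L}_\xi\Phi\;}
\ee
where $F$ and $J$ are expressed through $\G$ and $\Phi$ by (\ref{Psol}). The self-duality constraint is not needed for this.

Both invariances follow from one computation. Suppose that under $\delta P_M=\partial_MX$, and some variation of $\Phi$, the first term of (\ref{master}) changes by
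\be\label{hyp}
\delta S=\int\la\partial_MP_N,Y^{MN}\ra
\ee
for arbitrary $P$, with $Y$ of type U. Let $\delta\G^N=\partial_M\delta E^{MN}$, but do not yet assume that $\G$ itself is conserved. Integrating by parts and using (\ref{sym}), we get
\be
\delta I=\int\Big(\la\partial_MP_N\,,\,Y^{MN}-\Omega^{NM}X+\delta E^{MN}\ra+\la X,\partial_M\G^M\ra\Big)\;.
\ee
Consequently,
\be\label{lift}
\delta E^{MN}=\Omega^{NM}X-Y^{MN}\qquad\Longrightarrow\qquad\delta I=\int\la X,\partial_M\G^M\ra\;.
\ee
This $\delta E$ is of type U, and $\delta I$ vanishes for $\G^N=\partial_ME^{MN}$. As $I$ is stationary with respect to $P$ on (\ref{Psol}), eq.~(\ref{lift}) also holds for the dual action.

For RR gauge transformations we take $X=\sd\lambda$. Then $\delta F=0$ and $Y=0$, which gives the first transformation in (\ref{diffeo}). For generalized diffeomorphisms we take $X=\frac12\sx F$. By (\ref{Cartan}),
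\be
\delta F=\sd X={\cal L}_\xi F-\tfrac12\,\sx\,\sd F\;.
\ee
The first term, together with $\delta\Phi={\cal L}_\xi\Phi$, leaves $S$ invariant. The second gives
\be
\delta S=-\tfrac12\int\la\sx\,\Gamma^M\Gamma^N\partial_MP_N,J\ra=-\tfrac12\int\la\partial_MP_N,\Gamma^N\Gamma^M\sx J\ra\;.
\ee
This has the form (\ref{hyp}), since $\Gamma^N\Gamma^M=\eta^{MN}-\Gamma^{MN}$ is of type U, and (\ref{lift}) yields (\ref{diffeo}). It is the $\eta^{MN}$ term here that calls for the field $\hat E$. On-shell we have $\delta F={\cal L}_\xi F$, so the self-duality constraint is preserved.

We can now complete the proof of equivalence by showing that $E$ carries no additional local degrees of freedom. Take two solutions with the same $F$ and $\Phi$, and let $p_M$ be the difference of their fields $P_M$. It is curl-free and $\Gamma$-traceless, and by (\ref{eom}) the two field strengths $\G^M$ differ by $\Omega^{MN}p_N$. According to (i),
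\be
p_M=p_M(x_0)+\partial_Mu\;,\qquad\sd u=0\;.
\ee
Up to a constant, $u=\sd\lambda$, so the second term is produced by $\delta_\lambda$. The first term is a constant shift of $\G^M$ that does not affect $F$, and there are only finitely many independent such shifts. Once both terms are removed, the two solutions have the same $\G^M$ and differ by (\ref{Sigma}). Hence $(F,\Phi)$ determines $E$ up to gauge transformations and finitely many constants.

\section{Higher exotic duals}

The dual action depends on $E$ only through $\G^M$, just as $S$ depends on $\chi$ only through $F$. We now use this to iterate the construction. Let $E_1=E$, and let $E_n$ be a spinor with $n$ index pairs of type U. We denote by $\G_n$ its divergence on the first pair. The field $E_2$ consists of the tensor-spinor $G_{MN,PQ}{}^\alpha$ proposed in \cite{BHR}, together with the components in which one or both pairs are replaced by $\eta$. The pairing $\la\,,\ra$ is extended by contracting all indices with $\eta$.

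Suppose that we have an action $S_n[\G_n,\Phi]$, with $\G_n^L=\partial_KE_n^{KL}$. Here and below the other index pairs are spectators and are suppressed. We replace $\partial_ME_n^{KL}$ by an independent field $P_M{}^{KL}$. The role of the map $P\mapsto\slashed P$ is now played by the trace $T$, which together with its adjoint is given by
\be\label{T}
(TP)^L=P_K{}^{KL}\;,\qquad(T^\dagger J)^M{}_{KL}=\delta^M_{[K}J^{\phantom{M}}_{L]}+\frac1{2D}\,\eta_{KL}J^M\;.
\ee
The master action is
\be\label{mastern}
I_{n+1}=S_n[TP,\Phi]+\int\Big(\tfrac12\la P_M,\Omega_{n+1}^{MN}P_N\ra-\la P_M,\G_{n+1}^M\ra\Big)\;.
\ee
To eliminate $P$ for an arbitrary $S_n$, as in (\ref{general}), we need
\be\label{iso}
T\,\Omega_{n+1}^{-1}\,T^\dagger=0\;.
\ee

This condition can be solved for both signs of $\epsilon$. Let $h$ be the linear map that multiplies the blocks of a tensor of type U by the following numbers:
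\be\label{h}
[ab],\ [\bar a\bar b]:\ \ 1\;,\qquad\quad[a\bar b]:\ \ \beta\equiv-\epsilon\,\frac{D-2}D\;,\qquad\quad\eta^{KL}:\ \ -D\;.
\ee
It is invertible, and it is symmetric because the blocks are mutually orthogonal. We set $\Omega_1=\Omega$ and, for $n\geq1$,
\be
\Omega_{n+1}^{MN}=\Omega^{MN}\otimes h^{-1}\;,
\ee
with $h$ acting on the pair $KL$. This matrix is constant, antisymmetric in $MN$, and obeys (\ref{sym}). To verify (\ref{iso}), take the free index to be unbarred. Since $\Omega^{-1}$ is block diagonal, (\ref{inverse}), (\ref{T}) and (\ref{h}) give
\be
\begin{split}
(T\Omega_{n+1}^{-1}T^\dagger J)^c&=\frac1{2t}\,R_{ab}\,\K_0\big(\eta^{ab}J^c-\eta^{bc}J^a-\eta^{ac}J^b\big)+\frac{\epsilon\beta}{2t}\,\eta^{\bar a\bar b}R_{\bar a\bar b}\,\K_0J^c\\
&=-\frac{D-2}{2t(D-1)}\big(D-2+\epsilon\beta D\big)\K_0J^c=0\;.
\end{split}
\ee
The third term in the first bracket comes from the $\eta^{KL}$ block. It makes the bracket symmetric in $ab$, so that only $R_{(ab)}=-\frac{D-2}{D-1}\eta_{ab}$ contributes. For a barred free index the last bracket is replaced by $\epsilon(D-2)+\beta D$, which vanishes as well.

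The derivation of (\ref{general}) now applies with $T$ in place of $\Gamma$, and gives
\be
S_{n+1}[\G_{n+1},\Phi]=S_n[T\Omega_{n+1}^{-1}\G_{n+1},\Phi]+\tfrac12\int\la\G_{n+1},\Omega_{n+1}^{-1}\G_{n+1}\ra\;.
\ee
Starting from (\ref{dual}), the action for the $n$-th dual is therefore
\be\label{tower}
\boxed{\;S_n[E_n,\Phi]=S_{\rm NS}[\Phi]+\tfrac12\int\Big(\la f,(\K+\kappa\K_0)^{-1}f\ra+\sum_{k=1}^n\la\G_k,\Omega_k^{-1}\G_k\ra\Big)\;}
\ee
where the lower field strengths are not independent fields but are defined algebraically,
\be
\G_k\equiv T\,\Omega_{k+1}^{-1}\G_{k+1}\quad(k<n)\;,\qquad f\equiv\Gamma^M\Omega^{-1}_{MN}\G_1^N\;.
\ee
Thus the RR part of (\ref{tower}) is quadratic in first derivatives of the single field $E_n$, and $S_n$ has the same domain of validity as (\ref{dual}).

Let us check that each step preserves the dynamics. Define $J_n$ by $\delta S_n=\int\la\delta\G_n,J_n\ra$. The field equation of $E_n$ is then $\partial_M(T^\dagger J_n)^M=0$, while the equations of $E_{n+1}$ and $P$ in (\ref{mastern}) are
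\be\label{eomn}
\partial_{[M}P_{N]}=0=\partial^MP_M\;,\qquad\G_{n+1}^M=\Omega_{n+1}^{MN}P_N+(T^\dagger J_n)^M\;.
\ee
The first equations imply that $TP$ is conserved, so by (ii) it is the field strength of some $E_n$. The divergence of the second is the field equation of that $E_n$. Conversely, given a solution $E_n$, we set $P_M=\partial_ME_n$. The right-hand side of the second equation is then conserved, and (ii) provides $E_{n+1}$. The $\Phi$ equations agree at both levels.

The argument at the end of sec.~5 also carries over. The condition $\sd u=0$ is replaced by the statement that $u^{KL}$ has zero field strength, so that $u$ is a transformation (\ref{Sigma}) of $E_n$. Two solutions with the same $\G_n$ and $\Phi$ hence differ by a constant shift of $\G_{n+1}$, a transformation (\ref{Sigma}) of $E_{n+1}$, and a gauge transformation inherited from level $n$, to which we now turn.

Write $X_0=X$ and $X_n=\delta E_n$. By (\ref{lift}), the variation of $S_1$ for an arbitrary, not necessarily conserved $\G_1$ is $\int\la X_0,\partial_L\G_1^L\ra$. Assume inductively that $\delta S_n=\int\la X_{n-1},\partial_L\G_n^L\ra$. Substituting $\G_n=TP$, with $\delta P_M=\partial_MX_n$, this takes the form (\ref{hyp}), with
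\be
Y^{MN}{}_{KL}=-\Big(\delta^N_{[K}\delta^M_{L]}+\frac1{2D}\,\eta^{MN}\eta_{KL}\Big)X_{n-1}\;,
\ee
which is of type U in both pairs. Eq.~(\ref{lift}) then gives
\be\label{rec}
X_{n+1}^{MN}{}_{KL}=\big(\Omega_{n+1}^{NM}X_n\big)_{KL}+\Big(\delta^N_{[K}\delta^M_{L]}+\frac1{2D}\,\eta^{MN}\eta_{KL}\Big)X_{n-1}\;,
\ee
together with $\delta S_{n+1}=\int\la X_n,\partial_M\G_{n+1}^M\ra$, which completes the induction. Starting from $X_0=\frac12\sx F$ and $X_1=\delta_\xi E$, we conclude that every $S_n$ is invariant under generalized diffeomorphisms. At each level, $\delta_\xi E_n$ is a linear combination of $\sx F$ and $\sx J$ with constant matrix coefficients. The RR gauge transformations lift by the same recursion, and so do the transformations (\ref{Sigma}) of $E_n$, for which one starts with $X_{n-1}=0$.

\section{Self-duality from the dual action}

So far the self-duality constraint has been imposed by hand. Mkrtchyan and Valach \cite{MV} found an action for the democratic RR sector from which it follows. In our notation their action reads
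\be\label{MV}
S=S_{\rm NS}+\int\Big(\tfrac12\la\F,\K\F\ra-\alpha\,\la F,Q\ra\Big)\;,\qquad\F\equiv F+\alpha Q\;,\qquad Q\equiv\sd\rho\;.
\ee
Here $\rho$ is a spinor and $\alpha$ is a scalar with ${\cal H}^{MN}\partial_M\alpha\,\partial_N\alpha\neq0$. They show that both are locally pure gauge. The action (\ref{MV}) depends on $\chi$ only through $F$ and is invariant under generalized diffeomorphisms for arbitrary $F$. We may therefore include $\rho$ and $\alpha$ in $\Phi$ and apply (\ref{general}) and secs.~5 and 6, with $\epsilon=+1$.

For completeness we repeat the argument of \cite{MV}, which needs only $\sd F=0$ and hence also covers non-zero Romans mass. Eqs.~(\ref{typeII}) contain
\be
\sd\big(\K\F-\alpha Q\big)=0\;,\qquad\sd\big(\alpha(\K\F+F)\big)=0\;.
\ee
With $v=\Gamma^M\partial_M\alpha$ and $w=(1+\K)\F$, these imply $vw=0$. Since $\K w=w$, we also have $\K v\K\,w=0$. By (\ref{Krel}) the anticommutator of $v$ and $\K v\K$ is $2{\cal H}^{MN}\partial_M\alpha\,\partial_N\alpha$, and so $w=0$. The first equation becomes $\sd\F=-vQ$, whereas the definition of $\F$ gives $\sd\F=vQ$. Thus $\F$ is closed and self-dual. The equation of $\alpha$ reduces to $\alpha\la Q,Q\ra=0$, which is an identity, and the NS equations are those of (\ref{S}) with $F$ replaced by $\F$. Conversely, every type II solution solves these equations with $\rho=0$. Each exotic dual of (\ref{MV}) is therefore a genuine action for bosonic type II supergravity.

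\section{Conclusions and Outlook}

We have extended the exotic dualization of \cite{BHR} from a constant background to the full bosonic type II theory. The result is the action (\ref{dual}), with gauge symmetries (\ref{Sigma}) and (\ref{diffeo}). All higher duals are given by (\ref{tower}) and (\ref{rec}). Unlike the parent actions of \cite{BH,BKS,BBO}, these actions no longer contain the potential that was dualized. The price is that general covariance is not manifest, because of the reference metric.

There is no conflict with the no-go theorems for interactions of mixed-symmetry fields \cite{BBH,BBC}, which start from irreducible fields with their standard free actions. As in flat space, our dual fields are reducible, and their traces are essential, since they transform under the RR gauge symmetry.

The equivalence we have proved is classical and local, and it leaves the NS sector undualized. Several problems remain. To describe exotic branes one has to understand how $E^{MN}$ and $\K_0$ patch on backgrounds with duality monodromies, and whether the Wess-Zumino terms of \cite{BKMR} can be made invariant under (\ref{diffeo}). We have also not computed the off-shell gauge algebra. Finally, (\ref{general}) applies to any interaction that involves the RR potential only through $F$. It would be interesting to use it for the fermionic couplings and to determine how supersymmetry acts on the dual fields.

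\end{document}
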